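\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\St}{\mathrm{St}}
\allowdisplaybreaks

\title{The optimal gain of superefficient drift estimators\\ for Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a minimax estimator of the drift of a Gaussian process can
gain over the observed path in the large noise limit. Among estimators of Stein
type the optimal gain is a capacity on Gaussian space. It lies between one and
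four times the harmonic mean of the squared norm of the noise, and both factors
are sharp. Among all minimax estimators we find the optimal gain up to universal
constants, for every covariance, and show that it can exceed this capacity by an
arbitrarily large factor. For Brownian motion an explicit estimator raises the
gain of $11.38\%$ obtained by Privault and R\'eveillac \cite{PR} to more than
$59\%$. No estimator of Stein type reaches $65\%$, and no minimax estimator
reaches $72\%$.
\end{abstract}

\section{Introduction}

A Gaussian vector $Y$ in $\real^d$ with identity covariance is a minimax
estimator of its mean, with constant quadratic risk $d$. For $d\ge3$ the
estimator $(1-(d-2)/|Y|^2)Y$ of James and Stein \cite{JS} has a smaller risk
everywhere, and at the origin it saves
\[
 d-2=1/\E_0[|Y|^{-2}].
\]
Stein \cite{Stein} explained such improvements through an unbiased estimate of
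the risk.

The same effect occurs when a Gaussian process $(X_t)_{t\in[0,T]}$ is observed
with an unknown deterministic drift $u$, and the error is measured by the
squared norm of $L^2([0,T],\mu)$. The path $X$ is a minimax estimator of $u$ with
a constant risk $R$, and Berger and Wolpert \cite{BW} improved on it by shrinking
its Karhunen-Lo\`eve coefficients. Privault and R\'eveillac \cite{PR} proved that
$X+D\log F$, where $D$ is the Malliavin derivative, is superefficient when
$\sqrt F$ is superharmonic and not harmonic. See \cite{MPT} for an extension to
Sobolev losses. For Brownian motion with variance $\sigma^2$, the example of
\cite{PR} saves about $11.38\%$ of the risk as $\sigma\to\infty$. By scaling,
this limit is the gain at $u=0$.

These results leave open how large the gain can be. The difficulty is that the
eigenvalues $a_1\ge a_2\ge\cdots$ of the covariance are unequal. Put
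$R_j=\sum_{k\ge j}a_k$, so that $R=R_1$. The minimax estimators of Bhattacharya
\cite{Bh} and Berger \cite{Be1}, in the form given in \cite[Section~2]{Tan} with
the prior concentrated at $0$, shrink the coordinates $k=1,2$ by a fraction at
most $a_3/a_k$. They therefore gain at most $4a_3+R_3$ at the origin, which for
Brownian motion is below $23\%$ of $R$. The gain guaranteed by the risk bound of
Tan \cite[Section~3.3]{Tan} is at most $3R_3$.

In this paper we study the largest gain $g^*$ at the origin among all minimax
estimators, and the largest gain $g^\St$ among estimators of Stein type. The
latter are those whose unbiased risk estimate never exceeds $R$, and they include
the estimators of \cite{PR}. We show that $g^\St$ equals a capacity, that it is
attained by a unique estimator, and that
\begin{equation}\label{i1}
 \frac{1}{\E_0[\|X\|^{-2}]}\le g^\St\le\frac{4}{\E_0[\|X\|^{-2}]},
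\end{equation}
with optimal constants. The left-hand side extends the James-Stein gain $d-2$ to
an arbitrary covariance. Next, with
\begin{equation}\label{sl}
 s=\sqrt{R_1/R_2},\qquad \ell=\log(eR_2/R_3),
\end{equation}
we prove for every covariance of rank at least three, finite or infinite, that
\begin{equation}\label{i2}
 \frac{g^\St}{R}\asymp\frac1{s\ell},\qquad
 \frac{g^*}{R}\asymp\frac{\sqrt{\log(es\ell)\,\log(e\ell)}}{s\ell}.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive universal constants.
In particular $g^\St/R_3$ and $g^*/g^\St$ are both unbounded, already in
dimension three. In rank one or two $X$ is admissible and no gain is possible.
For Brownian motion we obtain
\begin{equation}\label{i3}
 0.59\,R<g^\St<0.65\,R,\qquad g^\St\le g^*<0.72\,R,
\end{equation}
where the lower bound comes from an explicit estimator $X+D\log F$. We have exact
variational formulas for these two Brownian constants, but no closed forms.
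Optimality always refers to the gain at the origin under the minimax constraint.
We do not claim to improve on the earlier estimators at every drift.

Optimization under a bound on the maximal risk goes back to Hodges and Lehmann
\cite{HL}. Bickel \cite{Bi} studied the one-dimensional problem of doing well at
a point, where the bound has to exceed the minimax risk, together with its
limiting regimes and its duality with Fisher information. The idea of
constraining the unbiased risk estimate is due to Berger \cite{Be2}, who treated
the spherically symmetric case, see also \cite{Chen}. We use both ideas, as well
as the identity of Brown \cite{Br} for the Bayes risk.

Section~\ref{s2} constructs the explicit estimators. The capacity formula and
\eqref{i1} are proved in Section~\ref{s3}, and \eqref{i2} in Section~\ref{s4}.
Section~\ref{s5} deals with Brownian motion, and the Appendix contains a
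deconvolution lemma.

\section*{Notation}

Under $\P=\P_0$, let $X$ be a measurable centered Gaussian process with
$R=\E\|X\|^2<\infty$. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2([0,T],\mu)$, where $\mu$ is a finite Borel measure. We assume that the
covariance operator has $d\in\{3,4,\ldots,\infty\}$ positive eigenvalues $a_k$,
with orthonormal eigenfunctions $e_k$ spanning a closed subspace $K$, and we put
$a_k=0$ for $k>d$. Then
\[
 X=\sum_k\sqrt{a_k}\,Y_ke_k,
\]
where the $Y_k$ are independent standard Gaussian variables. The drift ranges
over the Cameron-Martin space
\[
 H=\Big\{u=\sum_k\sqrt{a_k}\,\theta_ke_k\ :\ \|u\|_H^2=\sum_k\theta_k^2<\infty\Big\}.
\]
Under $d\P_u=\Lambda_u\,d\P$, with
$\Lambda_u=\exp(\sum_k\theta_kY_k-\|u\|_H^2/2)$, the process $X$ has drift $u$
and $Y_k$ has mean $\theta_k$.

By sufficiency and projection it is enough to consider estimators $X+\xi$, where
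$\xi=\sum_k\sqrt{a_k}\,\xi_ke_k$ is a $K$-valued measurable function of
$Y=(Y_k)$. The gain of $X+\xi$ is
\[
 g_\xi(u)=R-\E_u\|X+\xi-u\|^2 .
\]
The minimax risk is $R$, cf.\ \cite{BW,PR}, so that $X+\xi$ is minimax if and
only if $g_\xi\ge0$ on $H$. We let
\[
 g^*=\sup\{g_\xi(0)\ :\ g_\xi\ge0\mbox{ on }H\},\qquad \kappa=1/\E[\|X\|^{-2}].
\]
If the noise is multiplied by $\sigma$, the rescaled estimator has relative gain
$g_\xi(u/\sigma)/R$. For a minimax estimator this tends to $g_\xi(0)/R$ as
$\sigma\to\infty$, by dominated convergence, since
$\Lambda_{u/\sigma}\le1+e^{\|u\|_H^2/2}\Lambda_u$ for $\sigma\ge1$.

For a function $F$ of finitely many $Y_k$, the gradient and the Laplacian of
\cite{PR} are
\[
 DF=\sum_k\sqrt{a_k}\,(\partial_kF)e_k,\qquad \Delta F=\sum_ka_k\partial_k^2F .
\]
Suppose that $\xi$ is smooth and involves finitely many coordinates, and that
$\xi_k$ and $\partial_k\xi_k$ have polynomial growth. Stein's integration by
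parts then gives
\begin{equation}\label{sure}
 g_\xi(u)=\E_u[V_\xi],\qquad V_\xi=-\sum_ka_k(2\partial_k\xi_k+\xi_k^2).
\end{equation}
The map $\xi\mapsto V_\xi$ is concave, and $V_\xi=-4\Delta v/v$ when
$\xi=D\log v^2$.

We write $\varphi$ and $\Phi$ for the standard normal density and distribution
function, $\varphi_\alpha(x)=\varphi(x/\alpha)/\alpha$, and $\gamma_n$ for the
standard Gaussian density on $\real^n$. The letters $c,C$ denote positive
universal constants which may change from line to line.

\section{Gaussian potentials}\label{s2}

The examples computed in \cite{PR} are powers of a norm. We take instead for
$\sqrt F$ the potential of a Gaussian charge. It is a scale mixture of the kind
used for marginal densities by Strawderman \cite{Str}, and the widths of the
charge are left free. Fix an integer $n$ with $3\le n\le d$ and
$\beta\in(0,\infty)^n$, and for $y\in\real^n$ let
\[
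 p_t(y)=\prod_{k=1}^n\frac{1}{\sqrt{1+ta_k\beta_k}}
 \exp\Big(-\frac{\beta_ky_k^2}{4(1+ta_k\beta_k)}\Big),\qquad
 v=\int_0^\infty p_t\,dt,\qquad Z(\beta)=v(0).
\]
The correction $\xi=D\log v^2$ has coordinates
\begin{equation}\label{est}
 \xi_k=-\frac{Y_k}{v(Y)}\int_0^\infty\frac{\beta_k}{1+ta_k\beta_k}\,p_t(Y)\,dt,
 \quad k\le n,\qquad \xi_k=0,\quad k>n.
\end{equation}

\begin{prop}\label{pot}
Explicit estimators. For $\xi$ given by \eqref{est} we have
$V_\xi\ge4p_0/Z(\beta)$, so that $g_\xi(u)>0$ for all $u$. Moreover
\begin{equation}\label{lb}
 g_\xi(0)\ge\frac{2}{Z(\beta)}\prod_{k=1}^n\frac{2\sqrt{\beta_k}}{1+\beta_k}.
\end{equation}
\end{prop}

\begin{proof}
The function $p_t$ and its derivatives in $y$ are $O((1+t)^{-3/2})$, and
$\partial_tp_t=\Delta p_t$. Hence $v$ is smooth and $\Delta v=-p_0$. The ratios
$\partial_kp_t/p_t$ and $\partial_k^2p_t/p_t$ have polynomial growth uniformly in
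$t$, so \eqref{sure} applies with $V_\xi=4p_0/v$. The first claim follows from
$v\le v(0)$. By the Cauchy-Schwarz inequality,
\[
 g_\xi(0)=4\int_{\real^n}\frac{\gamma_np_0}{v}
 \ge4\,\frac{\big(\int p_0\sqrt{\gamma_n}\big)^2}{\int p_0v}.
\]
Gaussian integration gives
$\big(\int p_0\sqrt{\gamma_n}\big)^2=\prod_k2\sqrt{2\pi}/(1+\beta_k)$ and
$\int p_0p_t=p_{t/2}(0)\prod_k\sqrt{2\pi/\beta_k}$. Thus
\begin{equation}\label{en}
 \int p_0v=2Z(\beta)\prod_{k=1}^n\sqrt{2\pi/\beta_k},
\end{equation}
and \eqref{lb} follows.
\end{proof}

Note that
\begin{equation}\label{kap}
 \frac2\kappa=\int_0^\infty\E\big[e^{-t\|X\|^2/2}\big]dt
 =\int_0^\infty\prod_k(1+ta_k)^{-1/2}dt .
\end{equation}
For $\beta=(1,\ldots,1)$ the bound \eqref{lb} is therefore equal to $\kappa$ when
$n=d$, and it tends to $\kappa$ as $n\to\infty$ when $d=\infty$.

\section{Optimal Stein type estimator}\label{s3}

Let $\cS$ be the space of bounded Lipschitz functions of finitely many $Y_k$. For
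$\xi\in L^2(\P;K)$ and $F\in\cS$ put
\[
 J_\xi(F)=\E\big[2\langle DF-FX,\xi\rangle-F\|\xi\|^2\big].
\]
Then $J_\xi(1)=g_\xi(0)$, and $J_\xi(F)=\E[FV_\xi]$ whenever integration by parts
is allowed. The next definition is thus the weak form of the condition
$V_\xi\ge0$. It covers the corrections $D\log F$ of \cite{PR} with
$\Delta\sqrt F\le0$, and it requires neither smoothness nor a gradient form.

\begin{definition}
We say that $\xi\in L^2(\P;K)$ is of Stein type if $J_\xi(F)\ge0$ for all
nonnegative $F\in\cS$. We denote by $g^\St$ the supremum of $g_\xi(0)$ over all
such $\xi$.
\end{definition}

For $f\in\cS$ let $Af=2Df-fX$ and $\cE(f)=\E\|Af\|^2$, and define the capacity
\[
 \Cp=\inf\{\cE(f)\ :\ f\in\cS,\ f\ge1\}.
\]
Since $D(f^2)-f^2X=fAf$, we have the following version of Picone's identity:
\begin{equation}\label{pic}
 J_\xi(f^2)=\cE(f)-\E\|Af-f\xi\|^2 .
\end{equation}
If $f$ depends on $Y_1,\ldots,Y_n$ and $v=f\sqrt{\gamma_n}$, then
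\begin{equation}\label{flat}
 \cE(f)=Q_n(v)+R_{n+1}\int_{\real^n}v^2,\qquad\mbox{where}\quad
 Q_n(v)=4\sum_{k=1}^na_k\int_{\real^n}(\partial_kv)^2 .
\end{equation}
Multiplying $v-\sqrt{\gamma_n}$ by cutoff functions shows that
\begin{equation}\label{test}
 \Cp\le Q_n(v)+R_{n+1}\int_{\real^n}v^2
\end{equation}
for every locally Lipschitz $v\in W^{1,2}(\real^n)$ with $v\ge\sqrt{\gamma_n}$.

\begin{lemma}\label{mm}
If $\xi$ is of Stein type then $X+\xi$ is minimax, and
\[
 g_\xi(u)+g_\xi(-u)\ge2e^{-\|u\|_H^2/2}g_\xi(0),\qquad u\in H.
\]
\end{lemma}

\begin{proof}
Let $u_n$ be the projection of $u$ on the first $n$ coordinates, and let
$f_n=\min(\Lambda_{u_n},n)^{1/2}\in\cS$, $n\ge2$. The martingale $\Lambda_{u_n}$
is bounded in every $L^p$, $p<\infty$, and converges a.s.\ to $\Lambda_u$. Hence
\[
 Af_n=f_n\big(u_n\mathbf 1_{\{\Lambda_{u_n}<n\}}-X\big)
 \longrightarrow\sqrt{\Lambda_u}\,(u-X)
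\]
a.s.\ and in $L^2$, and $\cE(f_n)\to R$. Fatou's lemma and \eqref{pic} yield
\[
 g_\xi(u)\ge\limsup_nJ_\xi(f_n^2)\ge0 .
\]
If $\tilde f_n$ is defined in the same way from $-u$, then
$f_n^2+\tilde f_n^2\ge2e^{-\|u\|_H^2/2}$. The second claim follows because
$J_\xi$ is linear and positive.
\end{proof}

\begin{prop}\label{cap}
Capacity formula. We have $g^\St=\Cp$, and the supremum is attained by a unique
$\xi^\St$. For every sequence $w_j\in\cS$ with $w_j\ge1$ and $\cE(w_j)\to\Cp$,
\begin{equation}\label{lim}
 X+\xi^\St=\lim_{j\to\infty}D\log w_j^2\qquad\mbox{in }L^2(\P;K).
\end{equation}
Moreover $g_{\xi^\St}(u)\ge e^{-\|u\|_H^2/2}\,\Cp$ for all $u\in H$.
\end{prop}

\begin{proof}
Let $\xi^j=Aw_j/w_j=D\log w_j^2-X$. If $\xi$ is of Stein type, then \eqref{pic}
and $w_j\ge1$ give
\begin{equation}\label{stab}
 g_\xi(0)=J_\xi(1)\le J_\xi(w_j^2)\le\cE(w_j)-\E\|\xi^j-\xi\|^2 .
\end{equation}
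Hence $g_\xi(0)\le\Cp$, and equality forces $\xi^j\to\xi$ in $L^2$. This will
give uniqueness and \eqref{lim} once equality is shown to occur.

The sequence $(\xi^j)$ is bounded in $L^2(\P;K)$, so after extraction it
converges weakly to some $\xi$. Let $F\in\cS$ be nonnegative. The identity
\[
 A(F/w_j)=\frac{2(DF-FX)}{w_j}-\frac{F}{w_j^2}Aw_j
\]
shows that $M=\sup_j\cE(F/w_j)$ is finite and that
$\E\langle Aw_j,A(F/w_j)\rangle=J_{\xi^j}(F)$. Since $w_j+\varepsilon F/w_j\ge1$
for $\varepsilon>0$, we get
\[
 \Cp\le\cE(w_j)+2\varepsilon J_{\xi^j}(F)+\varepsilon^2M .
\]
Letting $j\to\infty$ and then $\varepsilon\to0$ gives
$\liminf_jJ_{\xi^j}(F)\ge0$. For $F=1$ and $\varepsilon\le1/2$ we also have
$(1-\varepsilon)w_j+\varepsilon/w_j\ge1$, so that
\[
 \Cp\le(1-\varepsilon)^2\cE(w_j)+2\varepsilon(1-\varepsilon)J_{\xi^j}(1)
 +\varepsilon^2M,
\]
and the same limits give $\liminf_jJ_{\xi^j}(1)\ge\Cp$. The map
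$\xi\mapsto J_\xi(F)$ is concave and continuous, hence weakly upper
semicontinuous. Therefore $\xi$ is of Stein type and $g_\xi(0)\ge\Cp$.

Finally $-\xi^\St(-Y)$ is also optimal. By uniqueness $g_{\xi^\St}$ is even, and
the last claim follows from Lemma~\ref{mm}.
\end{proof}

The supremum does not change if we keep only cylindrical functionals with a
superharmonic square root. Let $\Cp_n$ be the capacity associated with the finite
sequence $a_1,\ldots,a_n$.

\begin{prop}\label{cyl}
Cylindrical functionals. For every integer $n$ with $3\le n\le d$ there is a
function $v\ge\sqrt{\gamma_n}$ on $\real^n$, with $\Delta v\le0$ in the sense of
distributions, such that $D\log v^2$ is of Stein type and has gain $\Cp_n$ at the
origin. If $d=\infty$ then $\Cp_n\to\Cp$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{cap} to $a_1,\ldots,a_n$, and let
$v_j=w_j\sqrt{\gamma_n}$. By the parallelogram law $Q_n(v_i-v_j)\to0$. By the
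Sobolev inequality $v_j$ converges in $L^{2n/(n-2)}$ to some
$v\ge\sqrt{\gamma_n}$, and the gradients converge in $L^2$. The optimal
correction is thus $\xi=\lim2Dv_j/v_j=D\log v^2$. For every nonnegative test
function $\psi$ we have $Q_n(v+\psi)\ge\Cp_n=Q_n(v)$, whence $\Delta v\le0$. In
the full model $J_\xi(F)=J_\xi(\E[F\mid Y_1,\ldots,Y_n])$, so $\xi$ is still of
Stein type, and $\Cp_n\le\Cp$.

For the converse let $z=(y_1,y_2,y_3)$ and
$\chi=\min(1,(1-\varepsilon\log(\varepsilon|z|))_+)$. Then $\chi=1$ for
$|z|\le1/\varepsilon$, $\chi=0$ for $|z|\ge r_\varepsilon=e^{1/\varepsilon}/\varepsilon$,
and $|\nabla\chi|\le\varepsilon/|z|$. In particular $\cE(1-\chi)\to0$ as
$\varepsilon\to0$. Let $f\ge1$ in $\cS$ depend on $Y_1,\ldots,Y_n$, and now put
$v=f\sqrt{\gamma_n}$. Hardy's inequality in the variable $z$ gives
$\int v^2/|z|^2\le Q_n(v)/a_3$. Consequently, with $\tilde f=\chi f+1-\chi\ge1$,
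\[
 Q_n(\chi v)^{1/2}\le\big(1+2\varepsilon\sqrt{a_1/a_3}\big)Q_n(v)^{1/2},\qquad
 \E[\tilde f^2]\le1+r_\varepsilon^2Q_n(v)/a_3 .
\]
We apply \eqref{flat} to $\tilde f$ and minimize over $f$ to obtain
\[
 \Cp\le\Big(\big(1+2\varepsilon\sqrt{a_1/a_3}\big)\Cp_n^{1/2}
 +\cE(1-\chi)^{1/2}\Big)^2+R_{n+1}\big(1+r_\varepsilon^2\Cp_n/a_3\big).
\]
It remains to let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{harm}
Harmonic mean bounds. We have $\kappa\le g^\St\le4\kappa$, and neither constant
can be improved.
\end{prop}

\begin{proof}
By Proposition~\ref{cyl} and \eqref{kap} we may assume that $d=n$ is finite. Take
$\beta=(1,\ldots,1)$ in Section~\ref{s2}, so that $Z=Z(\beta)=2/\kappa$. The
lower bound is \eqref{lb}. For the upper bound let $v_M=\int_0^Mp_t\,dt$. Since
$p_t\ge p_t(0)p_0$, we have $(2\pi)^{-n/4}v_M/v_M(0)\ge\sqrt{\gamma_n}$. By
\eqref{en},
\[
 Q_n(v_M)=4\int v_M(p_0-p_M)\le8(2\pi)^{n/2}Z .
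\]
Hence \eqref{test} gives $\Cp\le8Z/v_M(0)^2$, which tends to $8/Z=4\kappa$ as
$M\to\infty$.

If $a_1=\cdots=a_d=1$ then $\kappa=d-2$ and $g^\St\le d$, so the constant $1$ is
optimal. If $a=(1,1,\varepsilon)$ then $Z(b,b,1)\sim b^{-1}\log(1/\varepsilon)$
as $\varepsilon\to0$, for fixed $b>0$. By \eqref{lb},
$\liminf_{\varepsilon\to0}g^\St/\kappa\ge4b^2/(1+b)^2$, and we let $b\to\infty$.
\end{proof}

\begin{remark}
One may prefer, as in \cite{Be1,Tan}, to average the gain over independent priors
$\theta_k\sim N(0,\tau_k)$. The substitution $y_k=\sqrt{1+\tau_k}\,y_k'$,
$\xi_k=\xi_k'/\sqrt{1+\tau_k}$ in \eqref{sure} turns this average into the gain
at the origin for the eigenvalues $a_k/(1+\tau_k)$, and it preserves the
condition $V_\xi\ge0$. For cylindrical estimators of Stein type that problem
therefore reduces to the present one.
\end{remark}

\section{Optimal minimax estimator}\label{s4}

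We now allow all minimax estimators. For a finite measure $\nu$ on $H$ let
$I(\nu)=\sup_\xi\int g_\xi\,d\nu$, which is $R\,\nu(H)$ minus the Bayes risk of
$\nu$. Suppose that $\nu$ has finite second moments and is carried by the first
$n$ coordinates, and let $m=\nu*\gamma_n$. The Bayes estimator of $\theta_k$ is
then $Y_k+\partial_k\log m$ for $k\le n$ and $0$ for $k>n$, and integration by
parts gives Brown's identity \cite{Br} in the form
\begin{equation}\label{brown}
 I(\nu)=\sum_{k=1}^na_k\int_{\real^n}\frac{(\partial_km)^2}{m}
 +R_{n+1}\int_{\real^n}m .
\end{equation}
The next proposition adapts the duality of \cite{HL,Bi} to our setting.

\begin{prop}\label{dual}
Duality. There is a unique minimax estimator with gain $g^*$ at the origin, and
it is admissible. Moreover
\[
 g^*=\inf\{I(\nu)\ :\ \nu(\{0\})\ge1\}.
\]
\end{prop}

\begin{proof}
By Fatou's lemma, each set $\{\xi:g_\xi(u)\ge x\}$ is closed and convex in
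$L^2(\P;K)$. The minimax estimators thus form a nonempty closed convex set, and
the optimal one is its unique element of minimal norm. Any estimator which is at
least as good for all $u$ coincides with it $\P$-a.s., hence $\P_u$-a.s. This
proves admissibility.

Let $I_0$ be the infimum in the statement. Clearly $g^*\le I_0$. Given $u_0=0$
and $u_1,\ldots,u_N\in H$, let $B$ be the convex set of all $x\in\real^{N+1}$
such that, for some $\xi$, $x_i\le g_\xi(u_i)$ for $0\le i\le N$. If
$(I_0,0,\ldots,0)$ were not in the closure of $B$, separation would give weights
$q_i\ge0$ with
\[
 0\le I\Big(\sum_iq_i\delta_{u_i}\Big)=\sup_{x\in B}\sum_iq_ix_i<q_0I_0 ,
\]
where the equality holds because the Bayes estimator is bounded and so has finite
risks. Dividing by $q_0$ contradicts the definition of $I_0$. Hence the weakly
compact sets
$\{\xi:g_\xi(0)\ge I_0-\varepsilon,\ g_\xi(u)\ge-\varepsilon\}$, $u\in H$,
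$\varepsilon>0$, have the finite intersection property. A common element shows
that $g^*\ge I_0$.
\end{proof}

\begin{prop}\label{order}
Order of the optimal gain. Let $s,\ell\ge1$ be given by \eqref{sl}, and let
$\kappa_0=R/(s\ell)=sR_2/\ell$. Then
\[
 g^\St\asymp\kappa_0,\qquad
 g^*\asymp\kappa_0\sqrt{\log(es\ell)\,\log(e\ell)} .
\]
\end{prop}

The upper bound on $g^*$ comes from a prior which is partly concentrated on a
lattice. The lower bound comes from a correction for which $V_\xi$ is allowed to
oscillate, and becomes nonnegative only after averaging over the noise.

\subsubsection*{Proof of the upper bounds}

For $x\in\real^2$ let $r^2=x_1^2/s^2+x_2^2$ and
\[
 \chi_0=\min\big(1,(1-2\ell^{-1}\log r)_+\big),\qquad
 \chi=\max\big(\chi_0,\tfrac12e^{-r^2/4}\big).
\]
As functions of $r$ they satisfy $\int_0^\infty(\chi_0')^2r\,dr=2/\ell$,
$\int_0^\infty\chi_0^2\,r\,dr\le e^\ell/\ell^2$, and $\chi=\chi_0$ for
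$r\le e^{\ell/4}$. Since $a_1/s^2\le R_2$, $a_2\le R_2$ and $R_3=e^{1-\ell}R_2$,
we get
\begin{align}
 Q_2(\chi)+R_3\int_{\real^2}\chi^2
 &\le2\pi sR_2\int_0^\infty\big(4(\chi')^2+e^{1-\ell}\chi^2\big)r\,dr\notag\\
 &\le CsR_2\Big(\frac1\ell+\int_{e^{\ell/4}}^\infty(1+r^2)e^{-r^2/2}r\,dr\Big)
 \le C\kappa_0 .\label{chi}
\end{align}
As $\chi\ge\sqrt{\gamma_2}$, \eqref{test} yields $g^\St\le C\kappa_0$.

Let $\nu_0=\chi^2dx$ and $m_0=\nu_0*\gamma_2$. The Cauchy-Schwarz inequality gives
$(\partial_km_0)^2\le4m_0\cdot\big((\partial_k\chi)^2*\gamma_2\big)$, so
$I(\nu_0)\le C\kappa_0$ by \eqref{brown} and \eqref{chi}. Define $h_1,h_2\in(0,1]$
by $h_1^{-2}=\log(es\ell)$ and $h_2^{-2}=\log(e\ell)$, and let
\[
 \rho=\frac18e^{-r^2/2}dx,\qquad
 \rho'=\frac{h_1h_2}{8}\sum_{x\in h_1\mathbb Z\times h_2\mathbb Z}
 e^{-r(x)^2/2}\delta_x,\qquad \nu=\nu_0-\rho+\rho' .
\]
Since $\rho\le\nu_0/2$, the measure $\nu$ is positive, and $\nu(\{0\})=h_1h_2/8$.
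The Gaussian function $q=\rho*\gamma_2$ satisfies
\[
 \int q\le s,\qquad
 \sum_{k=1}^2a_k\int\frac{(\partial_kq)^2}{q}
 =\Big(\frac{a_1}{1+s^2}+\frac{a_2}{2}\Big)\int q\le2sR_2 .
\]
Under the prior $\rho$ the coordinates $\theta_k$ are, given $y$, independent
with laws $N(\tau_ky_k,\tau_k)$, where $\tau_1=s^2/(1+s^2)$ and $\tau_2=1/2$. The
Poisson summation formula therefore gives $\rho'*\gamma_2=q\vartheta$, where
$\vartheta(y)=\vartheta_1(y_1)\vartheta_2(y_2)$ and
\[
 \vartheta_k(x)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2\tau_k/h_k^2}
 \cos(2\pi j\tau_kx/h_k).
\]
As $1/2\le\tau_k<1$, we have $|\vartheta_k-1|+|\vartheta_k'|\le Ce^{-1/h_k^2}$,
and so
\[
 |\vartheta-1|\le C/\ell,\qquad
 a_1(\partial_1\vartheta)^2+a_2(\partial_2\vartheta)^2\le CR_2/\ell^2 .
\]
Now $m=\nu*\gamma_2=m_0+q(\vartheta-1)$ satisfies $m\ge m_0/2\ge q$. Hence
\[
 \frac{(\partial_km)^2}{m}\le6\frac{(\partial_km_0)^2}{m_0}
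 +3(\vartheta-1)^2\frac{(\partial_kq)^2}{q}+3q(\partial_k\vartheta)^2,
 \qquad \int m\le\int m_0+\frac{Cs}{\ell}.
\]
By \eqref{brown}, $I(\nu)\le6I(\nu_0)+CsR_2/\ell\le C\kappa_0$.
Proposition~\ref{dual} gives
$g^*\le I(\nu)/\nu(\{0\})\le C\kappa_0/(h_1h_2)$, as required. \qed

\subsubsection*{Proof of the lower bounds}

For $j=1,2,3$ let $b_j=\sum_{i\ge0}a_{j+3i}$. Then $b_1+b_2+b_3=R$, and
$R_j/3\le b_j\le R_j$ because $(a_k)$ is nonincreasing. Splitting the second
integral below at $1/R_2$ and $1/R_3$, we find
\begin{equation}\label{three}
 \int_0^\infty\prod_{j=1}^3(1+tb_j)^{-1/2}dt
 \le3\int_0^\infty\prod_{j=1}^3(1+tR_j)^{-1/2}dt
 \le\frac{3(3+\ell)}{\sqrt{R_1R_2}}\le\frac{12}{\kappa_0}.
\end{equation}
Since $\prod_k(1+ta_k)\ge\prod_j(1+tb_j)$, Proposition~\ref{harm} and \eqref{kap}
give $g^\St\ge\kappa\ge\kappa_0/6$.

To bound $g^*$ we first reduce to three dimensions. Let $\delta$ be an estimator
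of a mean in $\real^3$, with gain function $g$ for the loss
$\sum_jb_j(\delta_j-\theta_j)^2$. On an auxiliary probability space with
expectation $\E'$, take independent indices $I_1,I_2,I_3$, where $I_j$ takes each
value $k\equiv j\pmod3$ with probability $a_k/b_j$. For $k\equiv j\pmod 3$
estimate $\theta_k$ by
$\hat\theta_k=\E'[\delta_j(Y_{I_1},Y_{I_2},Y_{I_3})\mid I_j=k]$. By Jensen's
inequality,
\[
 \sum_ka_k(\hat\theta_k-\theta_k)^2
 \le\E'\sum_{j=1}^3b_j\big(\delta_j(Y_{I_1},Y_{I_2},Y_{I_3})-\theta_{I_j}\big)^2 .
\]
The gain of $\hat\theta$ is thus at least
$\E'[g(\theta_{I_1},\theta_{I_2},\theta_{I_3})]$. It is therefore enough to work
in $\real^3$ with the eigenvalues $b_1,b_2,b_3$, keeping the values of $s$,
$\ell$ and $\kappa_0$.

For $\alpha\ge1$ let $W_\alpha(y)=\varphi_\alpha(y_1)\varphi(y_2)\varphi(y_3)$.
With $\beta=(2/\alpha^2,2,2)$ we have $p_0=(2\pi)^{3/2}\alpha W_\alpha$, and
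$Z(\beta)\le12\alpha/\kappa_0$ by \eqref{three}. Proposition~\ref{pot} then
provides a correction with $V\ge\kappa_0W_\alpha$. By concavity, the average
$\zeta$ of the corrections for $\alpha=1$ and $\alpha=s$ satisfies
\begin{equation}\label{base}
 V_\zeta\ge\tfrac12\kappa_0(W_1+W_s).
\end{equation}
Let $\psi_1,\psi_2$ be the functions given by Lemma~\ref{fej} for
$B_1=(s\ell)^{1/4}$ and $B_2=\ell^{1/4}$, and let
$\Psi_j(x)=\int_{-\infty}^x\psi_j$. Define $\eta_3=0$ and
\begin{align*}
 \eta_1(y)&=-b_1^{-1}\big(\Psi_1(y_1)-\Phi(y_1/s)\big)\psi_2(y_2)\varphi(y_3),\\
 \eta_2(y)&=-b_2^{-1}\varphi_s(y_1)\big(\Psi_2(y_2)-\Phi(y_2)\big)\varphi(y_3).
\end{align*}
With $U(y)=\psi_1(y_1)\psi_2(y_2)\varphi(y_3)$ we have
$-\sum_jb_j\partial_j\eta_j=U-W_s$. Furthermore
\[
 |\Psi_j(x)-\Phi(x)|\le CB_je^{-x^2/2},\qquad
 |\Phi(x)-\Phi(x/s)|^2\le Cs\varphi_s(x),\qquad \varphi_s^2\le\varphi_s/s,
\]
where the first bound uses $\int\psi_j=1$ and $|\psi_j|\le CB_j\varphi$. Hence
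\[
 \sum_jb_j\eta_j^2
 \le C\Big(\frac{B_1^2B_2^2}{R_1}W_1+\frac{B_2^2s}{R_1}W_s
 +\frac{B_2^2}{sR_2}W_s\Big)\le\frac{C}{\kappa_0}(W_1+W_s).
\]
Let $\xi=(\zeta+\varepsilon\kappa_0\eta)/2$. By concavity and \eqref{base},
\[
 2V_\xi\ge\kappa_0\Big(\big(\tfrac12-C\varepsilon^2\big)(W_1+W_s)
 +2\varepsilon(U-W_s)\Big)\ge2\varepsilon\kappa_0U
\]
for a small enough universal $\varepsilon>0$. By \eqref{sure} the gain at
$\theta\in\real^3$ is at least
\[
 \varepsilon\kappa_0\,(\psi_1*\varphi)(\theta_1)\,(\psi_2*\varphi)(\theta_2)\,
 \varphi_{\sqrt2}(\theta_3).
\]
By Lemma~\ref{fej} this is nonnegative for all $\theta$, and at $\theta=0$ it is
at least $c\kappa_0\sqrt{\log(es\ell)\log(e\ell)}$. \qed

\section{Numerical application}\label{s5}

Let $X$ be a Brownian motion with variance $\sigma^2$ and let $\mu(dt)=dt$, so
that $R=\sigma^2T^2/2$ and $\|u\|_H^2=\sigma^{-2}\int_0^T\dot u_t^2\,dt$. Relative
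gains at the origin are invariant under a common scaling of the eigenvalues, so
in the proof we take
\[
 a_k=(2k-1)^{-2},\qquad R=\pi^2/8 .
\]
The numbers below come from closed formulas and values of the normal
distribution. No simulation is involved.

\begin{prop}
Brownian motion. For all large enough $n$, the minimax estimator defined by
\eqref{est} with
\[
 \beta_k=\frac{(2k-1)^2}{(2k-2)^2+1/25},\qquad 1\le k\le n,
\]
has gain $g_\xi(0)>0.59\,R$. On the other hand $g^\St<0.65\,R$ and $g^*<0.72\,R$.
\end{prop}

\begin{proof}
(i) Put $x=\frac\pi2\sqrt{t+1/25}$ and $x_0=\pi/10$. Euler's product for $\sinh$
gives
\[
 \prod_{k\ge1}(1+ta_k\beta_k)=\frac{x\sinh x}{x_0\sinh x_0},\qquad R\,dt=x\,dx .
\]
As $n\to\infty$, the right-hand side of \eqref{lb} divided by $R$ thus tends to
\begin{equation}\label{const}
 \frac{2\Pi}{\sqrt{x_0\sinh x_0}\,\int_{x_0}^\infty\sqrt{x/\sinh x}\,dx},
 \qquad \Pi=\prod_{k\ge1}\frac{2\sqrt{\beta_k}}{1+\beta_k}.
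\end{equation}
The first factor of $\Pi$ is $5/13$. For $k=j+1\ge2$ we have
$1<\beta_k<(1+1/(2j))^2$, so the $k$th factor is at least $1-2/((4j+1)^2+1)$.
Since
\[
 \sum_{j\ge3}\frac1{(4j+1)^2}\le\sum_{j\ge3}\frac1{(4j-1)(4j+3)}=\frac1{44},
\]
we get $\Pi\ge\frac5{13}\cdot\frac{12}{13}\cdot\frac{40}{41}\cdot\frac{21}{22}>0.3306$.
Next let $c_j=4^{-j}\binom{2j}{j}$, and recall that $(4j+1)c_j^2$ increases to
$4/\pi$. Expanding $(1-e^{-2x})^{-1/2}$ gives
\[
 \int_0^\infty\sqrt{\frac{x}{\sinh x}}\,dx
 =2\sqrt\pi\sum_{j\ge0}\frac{c_j}{(4j+1)^{3/2}}
 \le2\sqrt\pi+4\Big(\frac1{25}+\frac1{81}+\frac1{44}\Big)<3.846 .
\]
The integral over $[0,x_0]$ is at least $x_0\sqrt{x_0/\sinh x_0}>0.311$, and
$\sqrt{x_0\sinh x_0}<0.3168$. Hence \eqref{const} exceeds
$0.6612/(0.3168\times3.535)>0.59$.

(ii) We apply \eqref{test} with $n=1$ to the square root of a density of Huber's
type \cite{Hu}, namely $v^2(y)=\varphi(y)$ for $|y|\le\frac12$ and
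$v^2(y)=\varphi(\frac12)e^{-(|y|-1/2)/2}\ge\varphi(y)$ otherwise. This gives
\[
 \frac{g^\St}{R}\le2\Phi(\tfrac12)-1+4\Big(1-\frac8{\pi^2}\Big)\varphi(\tfrac12)
 <0.3830+0.2668<0.65 .
\]

(iii) We apply Proposition~\ref{dual} to a geometric lattice prior on $\theta_1$,
of the kind proposed by Mallows \cite{Ma}:
\[
 \nu=\sum_{j\in\mathbb Z}q^{|j|}\delta_{jh},\qquad h=5/2,\quad q=e^{-11/8}.
\]
Let $m_j(y)=q^{|j|}\varphi(y-jh)$ and $m=\sum_jm_j$. The indicators
$\mathbf 1_{\{\theta_1>jh\}}$ are nonnegatively correlated under the posterior
law, and $ab/(a+b)$ increases with $a$ and $b$. Therefore
\[
 m\,\mathrm{Var}(\theta_1\mid y)
 \ge h^2\sum_jm\,\mathrm{Var}(\mathbf 1_{\{\theta_1>jh\}}\mid y)
 \ge h^2\sum_j\frac{m_jm_{j+1}}{m_j+m_{j+1}} .
\]
Integrating in $y$, the Bayes risk is at least $2h^2qS/(1-q)$, where, with
$z=h/2+h^{-1}\log q=0.7$,
\[
 S=\int_\real\frac{\varphi(x-z)}{1+e^{hx}}\,dx
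 =\Phi(-z)+\int_0^\infty\frac{\varphi(x-z)-\varphi(x+z)}{1+e^{hx}}\,dx .
\]
Let $M(x)=\Phi(-x)/\varphi(x)$ and $d_j=M(jh-z)-M(jh+z)$, so that $d_1>0.1668$,
$d_2<0.0512$ and $d_3>0.0238$. Using $w/(1+w)\ge w-w^2+w^3/2$ with
$w=e^{-hx}\le1$, we find
\[
 S\ge\Phi(-z)+\varphi(z)(d_1-d_2+d_3/2)>0.2419+0.3122\times0.1275>0.281 .
\]
Since $0.2528<q<0.2529$, we conclude that
\[
 g^*\le I(\nu)\le\frac{R(1+q)-2h^2qS}{1-q}<0.881<0.72\,R .\qedhere
\]
\end{proof}

Combined with Proposition~\ref{cap}, this also gives a bound at every noise
level: the relative gain of $X+\xi^\St$ at the drift $u$ is at least
\[
 0.59\,\exp\Big(-\frac1{2\sigma^2}\int_0^T\dot u_t^2\,dt\Big).
\]
For the example $u_t=t$, $\sigma=T=1$ simulated in \cite{PR}, it exceeds $35\%$.

\section{Appendix}

The following lemma was used in the proof of Proposition~\ref{order}.

\begin{lemma}\label{fej}
For every $B\ge1$ there is a smooth function $\psi:\real\to\real$ such that
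\[
 \int\psi=1,\qquad|\psi|\le e^2B\varphi,\qquad\psi*\varphi\ge0,\qquad
 (\psi*\varphi)(0)\ge c\sqrt{\log(eB)} .
\]
\end{lemma}

\begin{proof}
Let $N\ge1$ be the integer part of $(1+\frac12\log B)^{1/2}$, and put
\[
 \psi(y)=\frac{\varphi(y)}{L}\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{j^2}e^{2ijy},
 \qquad L=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{-j^2}\in[1,2].
\]
Then $\psi$ is real, $\int\psi=1$, and
$|\psi|\le Ne^{N^2}\varphi\le e^{2N^2}\varphi\le e^2B\varphi$. From
\[
 \int_\real\varphi(y)e^{2ijy}\varphi(\theta-y)\,dy
 =\varphi_{\sqrt2}(\theta)\,e^{ij\theta-j^2}
\]
we obtain
\[
 (\psi*\varphi)(\theta)=\frac{\varphi_{\sqrt2}(\theta)}{L}
 \sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{ij\theta}.
\]
The last sum is the Fej\'er kernel, which is nonnegative and equals $N$ at the
origin.
\end{proof}

\end{document}
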